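\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\st}{\mathrm{st}}
\newcommand*{\EHA}{\mathsf{E\text{-}HA}^\omega}
\newcommand*{\EHAst}{\mathsf{E\text{-}HA}_{\st}^\omega}
\newcommand*{\TT}{\mathsf T}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\mAC}{\mathsf{mAC}^\omega}
\newcommand*{\Rw}{\mathsf R^\omega}
\newcommand*{\MAJ}{\mathsf{MAJ}^\omega}
\newcommand*{\Iw}{\mathsf I^\omega}
\newcommand*{\Mw}{\mathsf M^\omega}
\newcommand*{\BUD}{\mathsf{BUD}^\omega}
\newcommand*{\IPb}{\mathsf{IP}^\omega_{\tilde\nexists^{\st}}}
\newcommand*{\IPB}{\mathsf{IP}^\omega_{\tilde\forall^{\st}}}
\newcommand*{\bb}{\mathrm b}
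\newcommand*{\B}{\mathrm B}
\newcommand*{\ul}[1]{\underline{#1}}
\newcommand*{\mj}{\leq^*}
\newcommand*{\A}[1]{\forall#1\,}
\newcommand*{\E}[1]{\exists#1\,}
\newcommand*{\As}[1]{\forall^{\st}#1\,}
\newcommand*{\Es}[1]{\exists^{\st}#1\,}
\newcommand*{\mA}[1]{\tilde\forall#1\,}
\newcommand*{\mE}[1]{\tilde\exists#1\,}
\newcommand*{\mAs}[1]{\tilde\forall^{\st}#1\,}
\newcommand*{\mEs}[1]{\tilde\exists^{\st}#1\,}
\newcommand*{\defequiv}{\mathrel{\mathop:}\equiv}

\begin{document}

\title{A short proof of the soundness of the intuitionistic nonstandard bounded interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a single short proof of Dinis and Gaspar's two soundness theorems for intuitionistic nonstandard arithmetic, one for a bounded modified realisability and one for a bounded functional interpretation.

  The proof replaces each interpreted assumption by the set of its bounded approximations. Bounds on counterexamples then need not be carried through a derivation: they are recovered from the finiteness of derivations.

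  We treat the logic, the induction rule and all the characteristic principles. The only theorem that we import is Howard's majorisability theorem.
\end{abstract}

\section{Introduction}

Dinis and Gaspar~\cite{DG} interpret nonstandard Heyting arithmetic in all finite types in two ways:
\begin{enumerate}
  \item by a realisability~$\bb$, which descends from Ferreira and Nunes's~\cite{FN};
  \item by a functional interpretation~$\B$, which descends from Ferreira and Oliva's~\cite{FO}.
\end{enumerate}
Their main theorem about each is its soundness (theorem~\ref{soundness} below). The harder case is $\B$, where an implication is witnessed by functionals running in two directions. Those running forwards produce bounds for the conclusion. Those running backwards turn a counterexample to the conclusion into a bound on counterexamples to the premise.

The soundness proofs that we know construct these functionals case by case.
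\begin{enumerate}
  \item Dinis and Gaspar unfold the interpretations of the characteristic principles and exhibit terms for them. For the logic and the arithmetic they refer to the analogous proofs in \cite{FN,FO}.
  \item Oliva~\cite{Oliva}, Dinis and Oliva~\cite{DO}, and Xu~\cite{Xu} cover many interpretations at once, by building the backward functionals from abstract operations. Related frameworks, based on uniform quantifiers, are due to Ferreira and Oliva~\cite{FO25} and to Berger and Oliva~\cite{BO}.
\end{enumerate}

We argue differently. For an interpreted assumption $\mAs{\ul b} \Phi_\B(\ul t;\ul b)$ we assume \emph{all} the formulas $\mA{\ul b \mj \ul s} \Phi_\B(\ul t;\ul b)$, where $\ul s$ ranges over the closed monotone terms of a language with extra constants. A derivation uses finitely many of these formulas, and so a single one suffices. Its bound $\ul s$, viewed as a function of the constants, gives the backward functional. This simplifies the proof in three ways:
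\begin{enumerate}
  \item backward functionals are constructed in one lemma, and do not have to be supplied for the assumptions of each rule;
  \item each characteristic principle is verified by a few inferences from its premise to its conclusion, without unfolding its interpretation;
  \item the arguments for $\bb$ and $\B$ coincide, except in the lemma on implication and in the list of principles.
\end{enumerate}

Several ingredients are borrowed. Directed sets of formulas serve as forcing conditions in Moerdijk and Palmgren's models of nonstandard arithmetic~\cite{MP}; see also Avigad and Helzner~\cite{AH}. The closest work in spirit is Hadzihasanovic and Van den Berg's~\cite{HB}, which relates a filter model to the characteristic principles of the nonstandard Dialectica interpretation. The idea that a premise is used in finitely many instances underlies Diller and Nahm's interpretation~\cite{DN}. Validating Markov's principle by syntactic forcing goes back to Coquand and Hofmann~\cite{CH}. Majorising a term after it has been found is Kohlenbach's method~\cite{Kohlenbach}, and the common presentation of a realisability and a functional interpretation follows Oliva~\cite{Oliva}. What we add is a forcing relation that is defined from the interpretation itself, so that its closure properties give the soundness theorem in its original form.

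\section{Framework}

The definitions in this section are those of \cite{DG}. We write $\EHA$ for fully extensional Heyting arithmetic in all finite types, with atomic formulas $s =_0 t$, falsity $0 =_0 1$, and induction as an axiom schema. We use $\lambda$-abstraction and simultaneous recursion freely. Underlined letters are possibly empty tuples, relations between tuples are read componentwise, and quantifications over empty tuples are deleted.

\begin{definition}
  \emph{Strong majorisability} is given by:
  \begin{enumerate}
    \item $x \mj_0 y \defequiv x \leq_0 y$;
    \item $x \mj_{\rho \to \sigma} y \defequiv \A{u,v} (u \mj_\rho v \to xu \mj_\sigma yv \wedge yu \mj_\sigma yv)$.
  \end{enumerate}
  We call $x$ \emph{monotone} if $x \mj x$.
\end{definition}

We use the next proposition without further mention.

\begin{proposition}
  The theory $\EHA$ proves:
  \begin{enumerate}
    \item $x \mj y \to y \mj y$;
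    \item $x \mj y \wedge u \mj v \to xu \mj yv$;
    \item $x \mj y \wedge y \mj z \to x \mj z$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Points 1 and 2 can be read off the definition. Point 3 follows by induction on the type, since $u \mj v$ gives $xu \mj yv \mj zv$ and $zu \mj zv$.
\end{proof}

\begin{theorem}[Howard~\cite{Howard}; for the strong relation see \cite{Bezem,FO}]\label{howard}
  Every closed term $r$ of $\EHA$ has a closed term $\tilde r$ with $\EHA \vdash r \mj \tilde r$.
\end{theorem}

We now add a predicate $\st$ at each type. Formulas without it are \emph{internal} and are denoted by $\phi,\psi$. A superscript $\st$ restricts a quantifier to standard objects, and a tilde restricts it to monotone objects. For instance, $\mAs x \Phi$ is $\A x (x \mj x \wedge \st(x) \to \Phi)$, and $\mE{x \mj t} \Phi$ is $\E x (x \mj x \wedge x \mj t \wedge \Phi)$. Quantifiers bind more tightly than connectives.

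\begin{definition}
  The theory $\EHAst$ consists of:
  \begin{enumerate}
    \item intuitionistic logic for all formulas;
    \item the (internal) axioms of $\EHA$;
    \item the \emph{standardness axioms}
    \begin{gather*}
      x = y \wedge \st(x) \to \st(y), \qquad \st(y) \wedge x \mj y \to \st(x), \\
      \st(r) \ \text{ for closed $r$}, \qquad \st(x) \wedge \st(y) \to \st(xy);
    \end{gather*}
    \item the \emph{external induction rule}: from theorems $\Phi(0)$ and $\As{x^0} (\Phi(x) \to \Phi(x+1))$ infer $\As{x^0} \Phi(x)$.
  \end{enumerate}
\end{definition}

The rule is equivalent to the corresponding axiom schema: apply it to the formula $\Phi(0) \wedge \As y (\Phi(y) \to \Phi(y+1)) \to \Phi(x)$. Substitution of equals in arbitrary formulas follows by logic from the internal axioms and the first standardness axiom.

The interpretations have the forms $\Phi^\bb \equiv \mEs{\ul a} \Phi_\bb(\ul a)$ and $\Phi^\B \equiv \mEs{\ul a} \mAs{\ul b} \Phi_\B(\ul a;\ul b)$. \emph{We fix one of the two}, and write $|\Phi|(\ul a;\ul b)$ for $\Phi_\bb(\ul a)$ (with $\ul b$ empty) or for $\Phi_\B(\ul a;\ul b)$.

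\begin{definition}\label{interpretations}
  The formula $|\Phi|(\ul a;\ul b)$, where $\ul a,\ul b$ are new variables, is given by:
  \begin{enumerate}
    \item $|s =_0 t|(;) \defequiv s =_0 t$;
    \item $|\st(r)|(a;) \defequiv r \mj a$;
    \item $|\Phi \wedge \Psi|(\ul a,\ul c;\ul b,\ul d) \defequiv |\Phi|(\ul a;\ul b) \wedge |\Psi|(\ul c;\ul d)$;
    \item $|\Phi \vee \Psi|(\ul a,\ul c;\ul e,\ul f) \defequiv \mA{\ul b \mj \ul e} |\Phi|(\ul a;\ul b) \vee \mA{\ul d \mj \ul f} |\Psi|(\ul c;\ul d)$;
    \item $|\A x \Phi|(\ul a;\ul b) \defequiv \A x |\Phi|(\ul a;\ul b)$;
    \item $|\E x \Phi|(\ul a;\ul e) \defequiv \E x \mA{\ul b \mj \ul e} |\Phi|(\ul a;\ul b)$;
    \item
    \begin{enumerate}
      \item for $\bb$: $|\Phi \to \Psi|(\ul C;) \defequiv \mAs{\ul a} \big(|\Phi|(\ul a;) \to |\Psi|(\ul C\,\ul a;)\big)$;
      \item for $\B$: $|\Phi \to \Psi|(\ul C,\ul B;\ul a,\ul d) \defequiv \mA{\ul b \mj \ul B\,\ul a\,\ul d} |\Phi|(\ul a;\ul b) \to |\Psi|(\ul C\,\ul a;\ul d)$.
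    \end{enumerate}
  \end{enumerate}
\end{definition}

The clauses commute with substitution. For internal $\phi$ they give empty tuples and $|\phi|(;) \equiv \phi$.

\begin{definition}
  In the following schemata, the variables $Y,z,\ul z,\ul u,\ul v$ are not free in $\Phi,\Psi,\phi,\psi$.
  \begin{enumerate}
    \item $\mAC$ is $\mAs x \mEs y \Phi \to \mEs Y \mAs x \mE{y \mj Yx} \Phi$.
    \item $\Rw$ is $\A x \Es y \Phi \to \mEs z \A x \E{y \mj z} \Phi$.
    \item $\MAJ$ is $\As x \Es y (x \mj y)$.
    \item $\IPb$ and $\IPB$ are $(\Phi \to \mEs y \Psi) \to \mEs z (\Phi \to \mE{y \mj z} \Psi)$, where:
    \begin{enumerate}
      \item in $\IPb$, the formula $\Phi$ is built from internal atomic formulas by $\wedge$, $\vee$, $\to$, $\forall$, $\exists$ and $\tilde\forall^{\st}$;
      \item in $\IPB$, it has the form $\mAs x \phi$.
    \end{enumerate}
    \item $\Mw$ is $(\mAs x \phi \to \psi) \to \mEs z (\mA{x \mj z} \phi \to \psi)$.
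    \item $\Iw$ is $\mAs{\ul z} \E{\ul x} \A{\ul y \mj \ul z} \phi \to \E{\ul x} \As{\ul y} \phi$.
    \item $\BUD$ is $\mAs{\ul u,\ul v} (\A{\ul x \mj \ul u} \phi \vee \A{\ul y \mj \ul v} \psi) \to \As{\ul x} \phi \vee \As{\ul y} \psi$.
  \end{enumerate}
  The \emph{characteristic principles} of the two interpretations are
  \begin{align*}
    \PP_\bb &:= \mAC + \Rw + \MAJ + \IPb, \\
    \PP_\B &:= \mAC + \Rw + \MAJ + \IPB + \Mw + \Iw + \BUD.
  \end{align*}
\end{definition}

\section{Bounded approximations}

\begin{definition}\mbox{}
  \begin{enumerate}
    \item The theory $\TT$ extends $\EHAst$ (with external induction as a schema) by infinitely many constants $p$ of each type, called \emph{parameters}, and the axioms $p \mj p \wedge \st(p)$.
    \item A \emph{bound} is a closed term of $\TT$ that $\TT$ proves to be monotone.
  \end{enumerate}
\end{definition}

From now on, terms and formulas may contain parameters, and $\ul p,\ul q$ denote tuples of distinct parameters. We write $\Delta \vdash \Theta$ for derivability in $\TT$ by natural deduction from a set $\Delta$ of open assumptions. A set on the right of $\vdash$ means that each of its members is derivable.

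Parameters are bounds, and bounds are closed under application. Every closed term is provably standard, since it equals a closed term of $\EHA$ applied to parameters. So anything majorised by a bound is standard. If $\ul p$ does not occur in $\Theta(\ul x)$, then replacing $\ul p$ by new variables throughout a derivation gives
\begin{equation}\label{gen}
  {} \vdash \Theta(\ul p) \quad \Rightarrow \quad {} \vdash \mAs{\ul x} \Theta(\ul x).
\end{equation}

\begin{lemma}\label{bounds}\mbox{}
  \begin{enumerate}
    \item For every term $r(\ul x)$ with free variables among $\ul x$, there is a bound $F$, containing only parameters of $r(\ul x)$, such that $\vdash \ul x \mj \ul y \to r(\ul x) \mj F\ul y$.
    \item Any two bounds of the same type are provably majorised by a common bound.
  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Write the term as $r(\ul q,\ul x)$, showing all its parameters. Theorem~\ref{howard} gives a majorant $\tilde r$ of $\lambda \ul z,\ul x\,.\,r(\ul z,\ul x)$. Take $F := \tilde r\ul q$.
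    \item Given bounds $s$ and $t$, apply point 1 to a term $r(x^0)$ with $r(0) = s$ and $r(1) = t$. Then $F1$ majorises both.\qedhere
  \end{enumerate}
\end{proof}

\begin{lemma}[monotonicity]\label{monotonicity}
  We have $\vdash \ul a \mj \ul a' \wedge \ul b \mj \ul b \wedge |\Phi|(\ul a;\ul b) \to |\Phi|(\ul a';\ul b)$.
\end{lemma}

\begin{proof}
  This is the usual induction on $\Phi$. For $\st(r)$ it is transitivity. For an implication, let $\ul C,\ul B \mj \ul C',\ul B'$ (omitting $\ul B$ and $\ul B'$ for $\bb$). For monotone $\ul a,\ul d$ we have $\ul C\,\ul a \mj \ul C'\ul a$ and $\ul B\,\ul a\,\ul d \mj \ul B'\ul a\,\ul d$. So passing to $\ul C',\ul B'$ weakens the conclusion, by the induction hypothesis, and can only strengthen the premise. The other cases follow directly from the induction hypothesis.
\end{proof}

\begin{definition}\mbox{}
  \begin{enumerate}
    \item For bounds $\ul t$, the set of \emph{approximations} of $\Phi$ at $\ul t$ is
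    \begin{equation*}
      \Phi[\ul t] := \big\{\, \mA{\ul b \mj \ul s} |\Phi|(\ul t;\ul b) \ : \ \ul s \text{ bounds} \,\big\}.
    \end{equation*}
    \item A \emph{context} $\Delta$ is a finite list $\Phi_1[\ul t_1],\ldots,\Phi_n[\ul t_n]$. On the left of $\vdash$ it stands for the union of these sets.
    \item Parameters are \emph{fresh for $\Delta$} if they occur in none of the $\Phi_j$ and $\ul t_j$. They are \emph{fresh} if, in addition, they do not occur in the other formulas and terms already given.
  \end{enumerate}
\end{definition}

For $\bb$, each $\Phi[\ul t]$ has exactly one member. For $\B$, a fresh parameter can still occur in members of $\Delta$, inside the bounds $\ul s$. Since bounds are closed, an approximation of $\Phi$ has no free variables other than those of $\Phi$.

The following lemma is the heart of the proof.

\begin{lemma}\label{key}\mbox{}
  \begin{enumerate}
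    \item If $\Delta,\Phi[\ul t] \vdash \Theta$, then $\Delta \vdash \Gamma \to \Theta$ for a single $\Gamma \in \Phi[\ul t]$.
    \item If $\Delta \vdash \Theta(\ul p)$, where $\ul p$ is fresh for $\Delta$ and does not occur in $\Theta(\ul x)$, then $\Delta \vdash \mA{\ul x \mj \ul s} \Theta(\ul x)$ for all bounds $\ul s$ (which may contain $\ul p$).
    \item For fresh $\ul p$, we have $\Delta \vdash \Phi[\ul t]$ if and only if $\Delta \vdash |\Phi|(\ul t;\ul p)$.
  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item The derivation uses finitely many members of $\Phi[\ul t]$. By lemma~\ref{bounds}.2, one member implies them all.
    \item The derivation uses finitely many members of $\Delta$. By freshness they can be written as $\mA{\ul b \mj \ul r_j(\ul p)} \Theta_j$, with $\ul p$ occurring neither in $\ul r_j(\ul x)$ nor in $\Theta_j$. By \eqref{gen},
    \begin{equation*}
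      \vdash \mAs{\ul x} \Big(\bigwedge_j \mA{\ul b \mj \ul r_j(\ul x)} \Theta_j \to \Theta(\ul x)\Big).
    \end{equation*}
    If $\ul x \mj \ul s$, then $\ul x$ is standard and $\ul r_j(\ul x) \mj \ul F_j\ul s$, where the bounds $\ul F_j$ come from lemma~\ref{bounds}.1. So the $j$th premise follows from $\mA{\ul b \mj \ul F_j\ul s} \Theta_j$, which is again a member of $\Delta$.
    \item From left to right, take $\ul s := \ul p$ and $\ul b := \ul p$. From right to left, use point 2.\qedhere
  \end{enumerate}
\end{proof}

Approximations commute with all logical operations other than implication.

\begin{lemma}\label{commute}
  Up to provable equivalence of members, we have:
  \begin{enumerate}
    \item $(\Phi \circ \Psi)[\ul t,\ul u] = \{\Gamma \circ \Gamma' : \Gamma \in \Phi[\ul t],\ \Gamma' \in \Psi[\ul u]\}$ for $\circ \in \{\wedge,\vee\}$;
    \item $(Qx\,\Phi)[\ul t] = \{Qx\,\Gamma : \Gamma \in \Phi[\ul t]\}$ for $Q \in \{\forall,\exists\}$;
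    \item for $\B$, $(\As{\ul x} \phi)[\,] = \{\A{\ul x \mj \ul s} \phi : \ul s \text{ bounds}\}$, and the same with tildes on both quantifiers.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The quantifier $\tilde\forall \ul b \mj \ul s$ commutes with $\wedge$ and $\forall$, and can be dropped when it is vacuous because its range contains $\ul s$. This settles $\wedge$ and $\forall$.

  Definition~\ref{interpretations} gives $|\As{\ul x} \phi|(;\ul e) \equiv \A{\ul x \mj \ul e} \phi$ for $\B$, and the same with tildes. In these formulas, and in the clauses for $\vee$ and $\exists$, the variables after the semicolon occur only as upper limits of positive universal quantifiers. For such a formula $\Theta(\ul e)$, transitivity gives $\mA{\ul e \mj \ul s} \Theta(\ul e) \leftrightarrow \Theta(\ul s)$.
\end{proof}

\section{Forcing}

\begin{definition}
  A context $\Delta$ \emph{forces} $\Phi$, written $\Delta \Vdash \Phi$, if $\Delta \vdash \Phi[\ul t]$ for some bounds~$\ul t$.
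\end{definition}

Clearly $\Phi[\ul t] \Vdash \Phi$, and forcing persists when the context grows. By definition,
\begin{equation}\label{atomic}
  \Delta \Vdash \phi \ \Leftrightarrow \ \Delta \vdash \phi, \qquad
  \Delta \Vdash \st(r) \ \Leftrightarrow \ \Delta \vdash r \mj t \text{ for some bound } t.
\end{equation}
By lemmas~\ref{bounds}.1 and \ref{monotonicity}, for any parameters $\ul p$ we have
\begin{equation}\label{abstract}
  \Delta \Vdash \Phi \quad \Rightarrow \quad \Delta \vdash \Phi[\ul C\,\ul p] \text{ for some bounds $\ul C$ not containing $\ul p$}.
\end{equation}

\begin{lemma}[implication]\label{implication}\mbox{}
  \begin{enumerate}
    \item If $\Delta \Vdash \Phi \to \Psi$ and $\Delta \Vdash \Phi$, then $\Delta \Vdash \Psi$.
    \item If $\Delta,\Phi[\ul p] \Vdash \Psi$, where $\ul p$ is fresh for $\Delta$ and does not occur in $\Phi$ or $\Psi$, then $\Delta \Vdash \Phi \to \Psi$.
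  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Let $\Delta \vdash \Phi[\ul t]$. For $\bb$, instantiate the quantifier $\tilde\forall^{\st}\ul a$ with $\ul t$. For $\B$, let $\Delta \vdash (\Phi \to \Psi)[\ul C,\ul B]$ and take fresh $\ul q$. Then
    \begin{equation*}
      \Delta \vdash \mA{\ul b \mj \ul B\,\ul t\,\ul q} |\Phi|(\ul t;\ul b) \to |\Psi|(\ul C\,\ul t;\ul q).
    \end{equation*}
    The premise belongs to $\Phi[\ul t]$, so $\Delta \vdash \Psi[\ul C\,\ul t]$ by lemma~\ref{key}.3.
    \item By \eqref{abstract} we have $\Delta,\Phi[\ul p] \vdash \Psi[\ul C\,\ul p]$ with $\ul p$ not in $\ul C$. For $\bb$, the set $\Delta$ is finite and does not contain $\ul p$, so \eqref{gen} gives $\Delta \vdash |\Phi \to \Psi|(\ul C;)$. For $\B$, take fresh $\ul q$. Lemma~\ref{key}.1 gives bounds $\ul s$ with
    \begin{equation*}
      \Delta \vdash \mA{\ul b \mj \ul s} |\Phi|(\ul p;\ul b) \to |\Psi|(\ul C\,\ul p;\ul q).
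    \end{equation*}
    By lemma~\ref{bounds}.1 we may enlarge $\ul s$ to $\ul B\,\ul p\,\ul q$, where the bounds $\ul B$ contain neither $\ul p$ nor $\ul q$. The formula becomes $|\Phi \to \Psi|(\ul C,\ul B;\ul p,\ul q)$, and lemma~\ref{key}.3 applies.\qedhere
  \end{enumerate}
\end{proof}

\begin{lemma}[logic]\label{logic}
  The formulas forced by a context $\Delta$ are closed under consequence in intuitionistic predicate logic, and under generalisation over variables not free in $\Delta$.
\end{lemma}

\begin{proof}
  Generalisation follows from lemma~\ref{commute}.2. For consequence, it suffices to show that if $\Phi_1,\ldots,\Phi_n$ yield $\Psi$ in natural deduction, then every context of the form $\Delta = \Phi_1[\ul t_1],\ldots,\Phi_n[\ul t_n]$ forces $\Psi$. We use induction on the deduction. Assumptions are forced, and the rules for $\to$ are lemma~\ref{implication}.
  \begin{description}
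    \item[$\exists$-elimination.] The induction hypothesis gives $\ul t$ with $\Delta \vdash (\E x \Phi)[\ul t]$, and then $\ul u$ with $\Delta,\Phi[\ul t] \vdash \Psi[\ul u]$. Let $\Theta \in \Psi[\ul u]$. By lemma~\ref{key}.1, $\Delta \vdash \Gamma \to \Theta$ for some $\Gamma \in \Phi[\ul t]$. By lemma~\ref{commute}, $\Delta \vdash \E x \Gamma$. As $x$ is not free in $\Delta$ or $\Theta$, we get $\Delta \vdash \Theta$.
    \item[$\vee$-elimination.] In the same way we have $\Delta \vdash (\Phi \vee \Phi')[\ul t,\ul t']$, $\Delta,\Phi[\ul t] \vdash \Psi[\ul u]$ and $\Delta,\Phi'[\ul t'] \vdash \Psi[\ul u']$. By lemmas~\ref{bounds}.2 and \ref{monotonicity} we may take $\ul u'$ to be $\ul u$. Over $\Delta$, each $\Theta \in \Psi[\ul u]$ follows from some $\Gamma \in \Phi[\ul t]$ and also from some $\Gamma' \in \Phi'[\ul t']$, and $\Delta \vdash \Gamma \vee \Gamma'$.
    \item[Other rules.] These are the rules for $\wedge$ and $\forall$, the introductions of $\vee$ and $\exists$, and ex falso. By lemma~\ref{commute}, we simply apply the same rule to the approximations. The bounds are kept, and those missing in $\vee$-introduction and ex falso are chosen arbitrarily.\qedhere
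  \end{description}
\end{proof}

By \eqref{atomic}, every bound is forced to be monotone and standard. So, under $\Vdash$, logic allows us to instantiate $\forall^{\st}$ and $\tilde\forall^{\st}$ with bounds, and to witness $\exists^{\st}$ and $\tilde\exists^{\st}$ by bounds. The next lemma goes in the opposite direction.

\begin{lemma}[standard quantifiers]\label{quantifiers}\mbox{}
  \begin{enumerate}
    \item If $\Delta \Vdash \Es y \Phi$, then $\Delta \Vdash \E{y \mj t} \Phi$ for some bound $t$. The same holds with tildes on both quantifiers.
    \item If $\Delta \Vdash \Phi(p)$, where $p$ is fresh for $\Delta$ and does not occur in $\Phi(x)$, then $\Delta \Vdash \mAs x \Phi(x)$.
  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item Since $|\st(y)|(t;) \equiv y \mj t$, the sets $(\Es y \Phi)[t,\ul u]$ and $(\E{y \mj t} \Phi)[\ul u]$ are identical, with or without tildes.
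    \item By \eqref{abstract}, $\Delta \vdash |\Phi(p)|(\ul Cp;\ul q)$ with $p$ not in $\ul C$ and $\ul q$ fresh. Lemma~\ref{key}.2 with $s := p$ gives $\Delta \vdash \mA{x \mj p} |\Phi(x)|(\ul Cx;\ul q)$, where $x$ is not free in $\Delta$. By monotonicity we can replace $\ul Cx$ by $\ul Cp$. The only member of $(x \mj x \wedge \st(x))[p]$ is $x \mj x \wedge x \mj p$, so lemma~\ref{key}.3 gives
    \begin{equation*}
      \Delta,(x \mj x \wedge \st(x))[p] \Vdash \Phi(x).
    \end{equation*}
    Now apply lemma~\ref{implication}.2 and generalise over $x$.\qedhere
  \end{enumerate}
\end{proof}

\section{Soundness}

\begin{theorem}[soundness of $\bb$ and $\B$]\label{soundness}
  Let $\Phi$ be a formula of $\EHAst$, possibly with free variables.
  \begin{enumerate}
    \item If $\EHAst + \PP_\bb \vdash \Phi$, then $\EHAst \vdash \Phi_\bb(\ul t)$ for some closed monotone terms $\ul t$ of $\EHA$.
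    \item If $\EHAst + \PP_\B \vdash \Phi$, then $\EHAst \vdash \mAs{\ul b} \Phi_\B(\ul t;\ul b)$ for some closed monotone terms $\ul t$ of $\EHA$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  It is enough to show that the empty context forces $\Phi$. Indeed, lemma~\ref{key}.3 and \eqref{gen} then give closed terms $\ul t$ of $\TT$ with $\vdash \ul t \mj \ul t \wedge \mAs{\ul b} |\Phi|(\ul t;\ul b)$. In this derivation, replace each parameter by the zero functional $\lambda \ul x\,.\,0$ of its type, which is provably monotone and standard. The result is the required derivation in $\EHAst$.

  By lemma~\ref{logic}, only the nonlogical axioms and the external induction rule remain. Internal axioms are forced by \eqref{atomic}. By lemma~\ref{implication}.2, an implication is forced if every context $\Delta$ that forces its premise also forces its conclusion, and we check the implications below in this form.
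  \begin{description}
    \item[Standardness axioms.] By \eqref{atomic}, they reduce to theorem~\ref{howard} and to the following facts about bounds $s$ and $t$:
    \begin{gather*}
      x = y \wedge x \mj t \to y \mj t, \qquad y \mj t \wedge x \mj y \to x \mj t, \\
      x \mj s \wedge y \mj t \to xy \mj st.
    \end{gather*}

    \item[$\MAJ$.] If $\Delta \Vdash \st(x)$, then $\Delta \Vdash x \mj t$ for some bound $t$, which witnesses $y$.

    \item[$\Rw$.] Let $\Delta \Vdash \A x \Es y \Phi$, with $x$ renamed so that it is not free in $\Delta$. Then $\Delta$ forces $\Es y \Phi$, hence $\E{y \mj t} \Phi$ for some bound $t$ by lemma~\ref{quantifiers}.1, hence $\A x \E{y \mj t} \Phi$. So $t$ witnesses $z$.

    \item[$\mAC$.] For fresh $p$ we obtain a bound $t$, and a bound $F$ not containing $p$, such that
    \begin{align*}
      \Delta \Vdash \mAs x \mEs y \Phi(x,y) &\ \Rightarrow &\text{(logic)} \\
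      \Delta \Vdash \mEs y \Phi(p,y) &\ \Rightarrow &\text{(lemma~\ref{quantifiers}.1)} \\
      \Delta \Vdash \mE{y \mj t} \Phi(p,y) &\ \Rightarrow &\text{(lemma~\ref{bounds}.1, logic)} \\
      \Delta \Vdash \mE{y \mj Fp} \Phi(p,y) &\ \Rightarrow &\text{(lemma~\ref{quantifiers}.2)} \\
      \Delta \Vdash \mAs x \mE{y \mj Fx} \Phi(x,y) &.
    \end{align*}
    So $F$ witnesses $Y$.

    \item[$\IPb$ for $\bb$, and $\IPB$ for $\B$.] In both cases the tuple $\ul a$ in $|\Phi|(\ul a;\ul b)$ is empty. For $\B$ this is part of lemma~\ref{commute}.3. For $\bb$ it follows by induction on $\Phi$, because the tuple of an implication is as long as that of its conclusion. Hence
    \begin{align*}
      \Delta \Vdash \Phi \to \mEs y \Psi &\ \Rightarrow &\text{(lemma~\ref{implication}.1)} \\
      \Delta,\Phi[\,] \Vdash \mEs y \Psi &\ \Rightarrow &\text{(lemma~\ref{quantifiers}.1)} \\
      \Delta,\Phi[\,] \Vdash \mE{y \mj t} \Psi &\ \Rightarrow &\text{(lemma~\ref{implication}.2, $\ul p$ empty)} \\
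      \Delta \Vdash \Phi \to \mE{y \mj t} \Psi &.
    \end{align*}
    So $t$ witnesses $z$.

    \item[$\Mw$ for $\B$.] If $\Delta \Vdash \mAs x \phi \to \psi$, then $\Delta,(\mAs x \phi)[\,] \vdash \psi$. By lemmas~\ref{key}.1 and \ref{commute}.3, $\Delta \vdash \mA{x \mj s} \phi \to \psi$ for some bound $s$. This formula is internal, so it is forced, and $s$ witnesses $z$.

    \item[$\Iw$ and $\BUD$ for $\B$.] Instantiating the respective premises with arbitrary bounds, and using \eqref{atomic}, we get
    \begin{equation*}
      \Delta \vdash \E{\ul x} \A{\ul y \mj \ul s} \phi, \qquad \Delta \vdash \A{\ul x \mj \ul s} \phi \vee \A{\ul y \mj \ul s'} \psi.
    \end{equation*}
    By lemma~\ref{commute}, these are the approximations of the respective conclusions.

    \item[External induction.] Suppose that $\vdash \Phi(0)[\ul t]$ and $\Vdash \As x (\Phi(x) \to \Phi(x+1))$. For fresh $p^0$ and $\ul q$, the context $\Phi(p)[\ul q]$ forces $\Phi(p)$, and hence $\Phi(p+1)$. By \eqref{abstract}, there are bounds $\ul C$ containing neither $p$ nor $\ul q$ such that
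    \begin{equation*}
      \Phi(p)[\ul q] \vdash \Phi(p+1)[\ul Cp\ul q].
    \end{equation*}
    Let $\Theta(x,\ul a) \defequiv \mAs{\ul b} |\Phi(x)|(\ul a;\ul b)$. Since anything majorised by a bound is standard, $\Theta(p,\ul u) \vdash \Phi(p)[\ul u]$ for all bounds $\ul u$. So for fresh $\ul q'$ we have $\vdash |\Phi(0)|(\ul t;\ul q')$ and $\vdash \Theta(p,\ul q) \to |\Phi(p+1)|(\ul Cp\ul q;\ul q')$. By \eqref{gen},
    \begin{equation*}
      \vdash \Theta(0,\ul t), \qquad \vdash \As x \mAs{\ul a} \big(\Theta(x,\ul a) \to \Theta(x+1,\ul Cx\ul a)\big).
    \end{equation*}
    Define closed terms $\ul G$ by $\ul G0 = \ul t$ and $\ul G(x+1) = \ul Cx(\ul Gx)$. Then $\ul Gx$ is monotone by internal induction, and it is standard when $x$ is. External induction in $\TT$ gives $\vdash \As x \Theta(x,\ul Gx)$, and so $\vdash \Phi(p)[\ul Gp]$. As every number is monotone, lemma~\ref{quantifiers}.2 yields $\Vdash \As x \Phi(x)$.\qedhere
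  \end{description}
\end{proof}

\section{Comparing the proofs}

Theorem~\ref{soundness} has the same hypotheses, interpretations and verifying theory as the soundness theorems in \cite{DG}. We have not used the characterisation theorems proved there. The terms can still be computed from the given derivation: by lemma~\ref{key}.3, each assertion $\Delta \Vdash \Phi$ is certified by a tuple of bounds and finitely many derivations in $\TT$, and every step above transforms such certificates effectively.

Three kinds of calculation in the earlier proofs have been removed.
\begin{enumerate}
  \item \emph{Tracking counterexamples.} Bounds on counterexamples must be joined when an assumption is used twice, and composed when derivations are chained. These are the operations $\sqcup$ and $\circ$ of Dinis and Oliva~\cite{DO}, and their counterparts here are points 1 and 2 of lemma~\ref{key}. But the resulting terms are not part of our induction hypothesis. For sets of approximations, contraction, weakening and cut are just properties of $\vdash$.
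  \item \emph{Building monotone terms.} Lemma~\ref{bounds} replaces any term by a monotone majorant. Because of this, we never check that a $\lambda$-abstraction is monotone, and plain recursion suffices for induction.
  \item \emph{Unfolding the principles.} The proofs in \cite{DG} rely on fifteen calculations of defined quantifiers, and for $\B$ each of $\mAC$ and $\IPB$ takes four tuples of terms. Here $\mAC$, $\Rw$ and both independence principles follow from the two rules in lemma~\ref{quantifiers}. The principle $\Mw$ expresses that derivations are finite, and $\Iw$ and $\BUD$ express that approximations commute with $\exists$ and $\vee$.
\end{enumerate}

\end{document}
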